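\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\C{\mathcal C}
\def\HH{\mathcal H}
\def\pa{\partial}
\def\ep{\varepsilon}

\begin{document}
\title{Time-dependent angularly averaged inverse transport\\
on general convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the determination of the absorption coefficient and of the spatial
part of the scattering coefficient in the time-dependent transport equation
when sources and detectors do not resolve directions. Bal and Jollivet proved
uniqueness for analytic domains and phase functions when scattering vanishes
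near the boundary. We prove it on every bounded convex $C^1$ domain of $\R^n$,
$n\ge2$, with scattering up to the boundary and with partial data, for a class
of continuous phase functions that contains all positive rotation invariant
ones. The coefficients may be bounded and measurable when $n=2$ and, in a
smooth setting, when $n=3$. We also obtain H\"older stability in terms of the
operator norm of the measurements alone. The main tool is a support theorem for
a weighted X-ray transform on arbitrary convex planar domains.
\end{abstract}

\section{Introduction}

In optical tomography and in geophysical imaging, one seeks the absorption
$\sigma(x)$ and the scattering kernel $k(x,v',v)$ of a medium $X\subset\R^n$
from the particles that leave it. Practical sources and detectors often resolve
time and position but not direction. The data then form an angularly averaged
albedo operator $A_{S,W}$. We take $k=k_0(x)g(x,v',v)$ with a known phase
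function $g$ and ask whether $A_{S,W}$ determines $\sigma$ and $k_0$.

Bal and Jollivet \cite[Theorem 4.5]{BJ} gave a positive answer for convex $X$
under two restrictions. First, $k_0$ must vanish near $\pa X$, unless $X$ is a
disc. Without this condition, the leading singularity of single scattering in
dimension $n\ge3$ sees only the boundary values of $k$. Second, $\pa X$ and $g$
must be real analytic, up to a small perturbation. The reason is that $k_0$ is
accessed through the X-ray transform with weight
\begin{equation}\label{weight}
g(x,v,v)\,\big(\tau_+(x,v)\tau_-(x,v)\big)^{-\frac{n-1}2},
\end{equation}
where $\tau_\pm$ are the distances from $x$ to the two ends of the chord. Their
stability estimate for $k_0$ involves a weighted $L^\infty$ norm of the kernel
of the data in addition to the operator norm.

We remove both restrictions. Assume that $g$ is continuous and positive and that
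$g(x,v,v)=g_1(x)g_2(v)$, as is the case whenever $g=g(x,v'\cdot v)$ or
$g=g(v',v)$. On any convex $C^1$ domain, we show that sources and detectors on
the part of $\pa X$ lying in a half-space determine $\sigma$ and $k_0$ in that
half-space. The coefficients need only be bounded, except that for $n\ge3$ we
require $k_0$ to be of class $C^s$, $s>n-3$, near $\pa X$. For $n=3$ and full
data, this last requirement is removed when the known objects are smooth. On
smooth domains of positive curvature we prove H\"older stability up to the
boundary with respect to the operator norm, and there the factorization of $g$
is not needed if $n\ge3$. Uniqueness for merely bounded $k_0$ in dimension
$n\ge4$ is left open.

Related regimes have been studied as follows. Angularly resolved data determine
$\sigma(x)$ and the whole kernel $k$ \cite{CS}, whereas stationary averaged data
lead to a severely ill-posed problem \cite{BLM}. Time-harmonic averaged data are
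analyzed in \cite{BJLM} and inverted on a disc in \cite{BM}. Both papers keep
the assumption that scattering vanishes near $\pa X$. Under that assumption and
for $n\ge3$, analyticity can be relaxed by combining \cite{BJ} with the
injectivity theorem for $C^2$ weights \cite{Fi,MQ}. No such theorem holds for
smooth positive weights in the plane \cite{Bo}, or for continuous ones in higher
dimensions \cite{GN}. We therefore use the particular form of \eqref{weight}.
Our argument is an induction on moments, an idea due to Strichartz \cite{St} for
the classical Radon transform and later applied to weights solving a certain
differential equation; see \cite{AB} and its references. The new point is that
suitable moments over the caps cut off by the chords solve a $2\times2$
hyperbolic system which does not depend on the domain and is contractive
in $L^1$.

Section \ref{sec:forward} describes the measurements and their kernel. Section
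\ref{sec:kernel} gives the behavior of the kernel near the ballistic time and
states the support theorem (Theorem \ref{thm:xray}). The main results, Theorems
\ref{thm:main}--\ref{thm:stab}, are stated in section \ref{sec:results}. The
proofs occupy sections \ref{sec:pxray}--\ref{sec:pstab}.

\section{The forward problem and the averaged albedo operator}
\label{sec:forward}

\subsection{The transport equation and the measurements}
Let $X\subset\R^n$, $n\ge2$, be open, bounded and convex, with $C^1$ boundary,
outer normal $\nu$, surface measure $d\mu$ and diameter $R$. Set
$\Gamma_\pm=\{(x,v)\in\pa X\times\S^{n-1}:\pm\nu(x)\cdot v>0\}$ and
\[
\tau_\pm(y,v)=\inf\{t>0:y\pm tv\notin X\},\qquad
\rho(y)={\rm dist}(y,\pa X),\qquad \alpha=\frac{n-1}2 .
\]
Throughout, $\sigma$ and $k_0$ are bounded nonnegative Borel functions on $X$,
and $k=k_0g$ with $g$ continuous and positive on
$\bar X\times\S^{n-1}\times\S^{n-1}$. The source profile $S$ on $\Gamma_-$ and
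the detector profile $W$ on $\Gamma_+$ are continuous, positive and bounded.

Let $T>\eta>0$. For $\phi\in L^1((0,\eta)\times\pa X)$, extended by zero, let
$u$ solve
\[
\pa_tu+v\cdot\nabla_xu+\sigma u=\int_{\S^{n-1}}k(x,v',v)u(t,x,v')\,dv',
\qquad u|_{t=0}=0,\qquad u|_{\Gamma_-}=S\phi .
\]
The averaged albedo operator is
\[
A_{S,W}\phi(t,x)=\int_{\nu(x)\cdot v>0}u(t,x,v)W(x,v)(\nu(x)\cdot v)\,dv .
\]
It is bounded from $L^1((0,\eta)\times\pa X)$ to $L^1((0,T)\times\pa X)$
\cite[Sections 2--3]{BJ}, and $\|\cdot\|_{\eta,T}$ denotes the operator norm. A
tilde marks the objects attached to a second pair $(\tilde\sigma,\tilde k_0)$
with the same $g,S,W$, and we write $f=k_0-\tilde k_0$.

\subsection{The distributional kernel}
Let $E(y,z)=\exp(-\int_{[y,z]}\sigma)$. The kernel of $A_{S,W}$ is
$\gamma(t-t',x,x')$, where $\gamma=\sum_{m\ge0}\gamma_m$ and $\gamma_m$ accounts
for particles scattered $m$ times \cite[Proposition 3.1]{BJ}. With the collision
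points as variables, this expansion reads
\begin{multline}\label{paths}
\int\chi(\tau)\gamma_m(\tau,x,x')\,d\tau
=\int_{X^m}\chi\Big(\sum_{i=0}^mr_i\Big)\,
S(x',w_0)|\nu(x')\cdot w_0|\;W(x,w_m)(\nu(x)\cdot w_m)\\
\times\prod_{i=0}^m\frac{E(y_i,y_{i+1})}{r_i^{n-1}}
\prod_{i=1}^mk(y_i,w_{i-1},w_i)\;dy_1\cdots dy_m,
\end{multline}
where $y_0=x'$, $y_{m+1}=x$ and $y_{i+1}-y_i=r_iw_i$ with $r_i>0$, $|w_i|=1$.
For fixed $x'$ we regard $\gamma_m\,d\tau\,d\mu(x)$ as a measure. Since
\begin{equation}\label{polar}
(\nu(x)\cdot w_m)\,\frac{dy_1\cdots dy_m\,d\mu(x)}{(r_0\cdots r_m)^{n-1}}
=dr_0\cdots dr_{m-1}\,dw_0\cdots dw_m ,
\end{equation}
its mass on $(0,t)\times\pa X$ is at most $C^{m+1}t^m/m!$.

Let the source concentrate at $t'=0$ and test against a countable dense subset
of $C_c((0,T)\times\pa X)$. This bounds the total variation of
$\gamma-\tilde\gamma$ by the operator norm, for a.e.\ $x'$. The measure
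$\gamma_0$ is carried by $\{\tau=|x-x'|\}$, which is a null set for the other
$\gamma_m$. Hence, for a.e.\ $x'$,
\begin{equation}\label{TV}
\int_{(0,T)\times\pa X}\Big(|\gamma_0-\tilde\gamma_0|
+\Big|\sum_{m\ge1}(\gamma_m-\tilde\gamma_m)\Big|\Big)d\tau\,d\mu(x)
\le\|A_{S,W}-\tilde A_{S,W}\|_{\eta,T}.
\end{equation}
The same holds when sources and detectors are restricted to an open subset of
$\pa X$.

For $x\ne x'$ in $\pa X$ we write $L=|x-x'|$ and $v_0=(x-x')/L$. Let $\C$ be the
set of oriented lines $\ell$ that meet $X$. We identify $\ell$ with the pair
$(x,x')$ of its exit and entry points, so that
$\C=\{(x,x'):\nu(x)\ne\nu(x')\}$. The usual measure on lines is
$d\ell=L^{1-n}|\nu(x')\cdot v_0|(\nu(x)\cdot v_0)\,d\mu(x)d\mu(x')$. One has
$dy\,dv=dt\,d\ell$, where $\ell=\ell_{y,v}$ is the line through $y$ with
direction $v$ and $t$ is arc length on it.

\section{The kernel near the ballistic time}\label{sec:kernel}

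In the first two subsections we assume $\sigma=\tilde\sigma$. For $\delta>0$ and
$m\ge1$ set
\[
D_m(\delta;x,x')=\int_0^{L+\delta}(\gamma_m-\tilde\gamma_m)(\tau,x,x')\,d\tau,
\qquad D=\sum_{m\ge1}D_m .
\]

\subsection{A bound on multiple scattering}
For $s\ge0$ let $\kappa_s=\int_0^Rt^s(1+t/\delta)^{-\alpha}dt$. For small
$\delta$,
\begin{equation}\label{kappa}
\kappa_0\le C\delta^{1/2},\qquad
\kappa_s\le C\delta^\alpha\ \text{ if }s>\alpha-1,\qquad
\kappa_0\le C\delta|\ln\delta|\ \text{ if }n=3.
\end{equation}

\begin{proposition}\label{prop:mult}
Assume $|f|\le M\rho^s+M'$ with $s\ge0$. For $x\ne x'$ and $\delta\le\delta_0$,
\[
|D-D_1|(\delta;x,x')\le C\kappa_0\,(M\kappa_s+M'\kappa_0)\,L^{1-n}.
\]
Here $C$ and $\delta_0>0$ depend only on $X$ and on upper bounds for
$k_0,\tilde k_0,g,S,W$.
\end{proposition}
Only the difference $f$ is asked to be small near $\pa X$, and not $k_0$ itself.

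\subsection{Asymptotics of single scattering}
Given $(y,v',v)\in X\times\S^{n-1}\times\S^{n-1}$, put $r'=\tau_-(y,v')$,
$r=\tau_+(y,v)$, $x'=y-r'v'$, $x=y+rv$ and $\theta=|v-v'|$. Since
$L^2=(r+r')^2-rr'\theta^2$, the delay of the path $x'\to y\to x$ is
\begin{equation}\label{delay}
\xi:=r+r'-L=\frac{\rho(y)\,\theta^2}{Q},\qquad
Q:=\rho(y)\,\frac{r+r'+L}{rr'}\in(0,4].
\end{equation}
For bounded $\psi$ on $\pa X\times\pa X$, let $\langle D_1,\psi\rangle$ be the
integral of $D_1\psi$ against $d\mu\,d\mu$. Changing variables from $(x',x)$ to
$(v',v)$ in \eqref{paths} gives
\begin{equation}\label{single}
\langle D_1,\psi\rangle=\int_{\xi<\delta}f(y)\,\psi(x,x')\,S(x',v')W(x,v)\,
g(y,v',v)E(x',y)E(y,x)\,dv'dv\,dy .
\end{equation}
Set $g_0(y,v)=g(y,v,v)$. For $u=u(y)$ or $u=u(y,v)$ define
\begin{equation}\label{Palpha}
P_\alpha u(\ell)=\int_{\ell\cap X}\frac{u}{(\tau_+\tau_-)^\alpha}
=L^{1-2\alpha}\int_0^1\frac{u(tx+(1-t)x',v_0)}{(t(1-t))^\alpha}\,dt .
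\end{equation}
The classical X-ray transform is denoted by $P$.

\begin{proposition}\label{prop:single}
Assume $|f|\le M\rho^s$ with $s\ge0$, $s>\alpha-1$, and let $\psi$ be
continuous. Then
\begin{equation}\label{limit}
\lim_{\delta\to0}\delta^{-\alpha}\langle D_1,\psi\rangle
=c_n\int_\C\psi\;S(x',v_0)W(x,v_0)E(x',x)\,L^\alpha P_\alpha(fg_0)\,d\ell ,
\end{equation}
where $c_n$ is $2^\alpha$ times the volume of the unit ball of $\R^{n-1}$. If
$\psi,\sigma,g,S,W$ are H\"older continuous, the error is at most $C\delta^c$,
where $C,c>0$ depend only on $X,M,s$ and the H\"older exponents and norms.
\end{proposition}

\subsection{A support theorem for the weighted X-ray transform}
The last expression in \eqref{Palpha} defines $P_\alpha$ on the chords of any
bounded convex domain and for any exponent.

\begin{theorem}\label{thm:xray}
Let $\Omega\subset\R^2$ be open, bounded and convex, and let $\HH$ be an open
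half-plane. Let $\alpha>0$ be arbitrary and let $s\ge0$, $s>2\alpha-2$. Suppose
that $u$ is measurable, that $|u|\le C\,{\rm dist}(\cdot,\pa\Omega)^s$ in
$\Omega\cap\HH$, and that $P_\alpha u=0$ on almost every chord with both ends
in $\HH$. Then $u=0$ a.e.\ in $\Omega\cap\HH$. If $\pa\Omega$ is $C^{1,1}$, it
suffices that $s\ge0$ and $s>\alpha-1$.
\end{theorem}

For $\alpha\ge1$ the value $s=2\alpha-2$ cannot be allowed in general. Indeed,
let $\Omega\cap\HH$ be a small triangle at a corner where $\Omega$ coincides
with $\{y_1,y_2>0\}$. Take $u=(y_1y_2)^\alpha|y|^{-2}h(\arg y)$ with
$h\in C_c^\infty(0,\pi/2)$ of mean zero. On each chord across the corner,
$P_\alpha u$ is a multiple of $\int h=0$.

\section{Uniqueness and stability results}\label{sec:results}

\subsection{Uniqueness}
Consider the following condition on the forward values of the phase function:
\begin{equation}\label{G}
g(x,v,v)=g_1(x)g_2(v)\quad\text{for some positive functions }g_1,g_2 .
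\end{equation}
The factors are then as regular as $g$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $X$ be convex with $C^1$ boundary and assume \eqref{G}. If
$n\ge3$, assume also that $k_0-\tilde k_0$ agrees near $\pa X$ with a function
in $C^s(\R^n)$ for some $s>n-3$. Let $\HH$ be an open half-space,
$\Sigma=\pa X\cap\HH$ and $T>{\rm diam}(X\cap\HH)$. If
\[
A_{S,W}\phi=\tilde A_{S,W}\phi\ \text{ on }(0,T)\times\Sigma
\quad\text{for all }\phi\text{ supported in }(0,\eta)\times\Sigma,
\]
then $\sigma=\tilde\sigma$ and $k_0=\tilde k_0$ a.e.\ in $X\cap\HH$. When
$\pa X$ is $C^{1,1}$, the condition $s>(n-3)/2$ suffices.
\end{theorem}

The case of full data is $\HH\supset\bar X$. For $n=2$ the theorem applies to
all bounded coefficients. For $n=3$ it requires H\"older continuity near
$\pa X$, which the next result removes.

\begin{theorem}\label{thm:three}
Let $n=3$ and $T>R$. Assume \eqref{G} and that $\pa X,g,S,W$ are $C^\infty$. If
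$A_{S,W}=\tilde A_{S,W}$ for two pairs of bounded measurable coefficients, then
$\sigma=\tilde\sigma$ and $k_0=\tilde k_0$ a.e.\ in $X$.
\end{theorem}

\subsection{Stability in the operator norm}

\begin{theorem}\label{thm:stab}
Let $n\ge2$ and $T>R$. Let $\pa X$ and $g$ be $C^\infty$, and let $S,W$ be
H\"older continuous with positive lower bounds. If $n=2$, assume either
\eqref{G} or that $\pa X$ and $g$ are real analytic (up to the boundary). Assume
one of the following:
\begin{itemize}
\item[(a)] the principal curvatures of $\pa X$ are positive;
\item[(b)] $k_0-\tilde k_0$ is supported in a fixed compact convex set
$K\subset X$.
\end{itemize}
Let $s>\max(0,(n-3)/2)$ and $M>0$. There exist $C,c>0$ such that
\begin{equation}\label{stab}
\|\sigma-\tilde\sigma\|_{L^\infty(X)}+\|k_0-\tilde k_0\|_{L^\infty(X)}
\le C\,\|A_{S,W}-\tilde A_{S,W}\|_{\eta,T}^{\,c}
\end{equation}
whenever $\sigma,\tilde\sigma,k_0,\tilde k_0$ have norm at most $M$ in
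$C^s(\bar X)$.
\end{theorem}

\begin{remark}
We do not know whether the boundary regularity in Theorem \ref{thm:main} can be
dropped for $n\ge4$. Nor do we know whether \eqref{G} can be dropped there. The
examples in \cite{Bo,GN} show that without some such condition the limit
\eqref{limit} does not determine $f$. We make no attempt to optimize the
exponent in \eqref{stab}.
\end{remark}

\section{Proof of Theorem \ref{thm:xray}}\label{sec:pxray}

\paragraph{Reduction to a graph.}
Exhausting $\Omega\cap\HH$ by smaller caps, we may assume that $\pa\HH$ meets
$\Omega$. The hypotheses are affinely invariant. Choose coordinates $(t,z)$ with
$0\in\Omega$ and $\HH=\{z>1\}$, and let $\varphi(t)$ be the gauge of $\Omega$ at
$(t,1)$. The function $\varphi$ is positive, convex and Lipschitz. The
projective involution $\pi(t,z)=(t/z,1/z)$ is a bi-Lipschitz map of
$\Omega\cap\HH$ onto
\[
\Omega^*=\{(t,z):t\in I,\ \varphi(t)<z<1\},\qquad I=\{\varphi<1\}.
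\]
If $y=\lambda x+(1-\lambda)x'$, then
$\pi(y)=\lambda^*\pi(x)+(1-\lambda^*)\pi(x')$ with $\lambda^*=\lambda z_x/z_y$
and $1-\lambda^*=(1-\lambda)z_{x'}/z_y$. Thus
\[
\frac{d\lambda^*}{(\lambda^*(1-\lambda^*))^\alpha}
=(z_xz_{x'})^{1-\alpha}\,z_y^{2\alpha-2}\,
\frac{d\lambda}{(\lambda(1-\lambda))^\alpha}.
\]
Replace $u$ by $(z^{2-2\alpha}u)\circ\pi$. Then $|u|\le C(z-\varphi(t))^s$ on
$\Omega^*$, and
\begin{equation}\label{chord}
\int_p^q\frac{u(t,\varphi(p)+m(t-p))}{((t-p)(q-t))^\alpha}\,dt=0,\qquad
m=m(p,q)=\frac{\varphi(q)-\varphi(p)}{q-p},
\end{equation}
for almost every line that crosses the graph of $\varphi$ at two abscissas $p<q$
in $I$. The map from $(p,m)$ to the slope and intercept $(m,\varphi(p)-mp)$ of
the line is locally Lipschitz, with Jacobian $m-\varphi'(p)>0$. By the area
formula, \eqref{chord} holds for a.e.\ $(p,m)$.

\paragraph{Moments over caps.}
For $p<q$ in $I$ let $h=\varphi(p)+m(t-p)-z$, and let
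$\Delta(p,q)=\Omega^*\cap\{h>0\}$ be the cap below the chord. For integers
$i,j\ge0$ with $i+j\ge1$ define
\[
M_{ij}(p,q)=\int_{\Delta(p,q)}
\frac{u\,h^{i+j-1}}{(t-p)^{\alpha+i}(q-t)^{\alpha+j}}\,dt\,dz .
\]
Let $\omega=\varphi'(q)-\varphi'(p)$, with right derivatives, and
$d=\min(t-p,q-t)$. The height of the cap over $t$ is at most $\omega d$. Hence
$h\le\omega d$ and $|u|\le C(\omega d)^s$ in the cap. Our assumptions imply
$s>\alpha-1$, so the integral converges absolutely and
\begin{equation}\label{Mbound}
|M_{ij}|\le C_{ij}\,\omega^{1+s}\int_p^q\frac{d^{\,s}\,dt}{((t-p)(q-t))^\alpha}
\le C'_{ij}\,\omega^{1+s}(q-p)^{1+s-2\alpha}.
\end{equation}
The same bound holds with $|u|$ in place of $u$, which justifies the use of
Fubini's theorem below.

We prove by induction on $i+j$ that all $M_{ij}$ vanish a.e. Fix $i,j\ge0$ and
assume either $i=j=0$ or $M_{ij}=0$ a.e. Set
\[
U=M_{i+1,j},\qquad V=M_{i,j+1},\qquad a=\alpha+i,\qquad b=\alpha+j .
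\]
We claim that $U$ is locally absolutely continuous in $q$ for a.e.\ $p$, that
$V$ is so in $p$ for a.e.\ $q$, and that
\begin{equation}\label{system}
\pa_qU=-\frac b{q-p}(U+V),\qquad \pa_pV=\frac a{q-p}(U+V).
\end{equation}
This is a first order form of the Euler--Poisson--Darboux equation.

Fix $p$. The caps increase with $q$, and a point $(t,z)$ enters them at the
value $q(t,z)>t$ for which it lies on the chord. From then on, the kernel
$N=h^{i+j}(t-p)^{-a-1}(q-t)^{-b}$ of $U$ is Lipschitz in $q$. Using
$\pa_qh=(t-p)\pa_qm$ and partial fractions, we get
\[
\pa_qN=\frac{(i+j)h^{i+j-1}\pa_qm}{(t-p)^a(q-t)^b}
-\frac b{q-p}\,\frac{h^{i+j}}{(t-p)^a(q-t)^b}
\Big(\frac1{t-p}+\frac1{q-t}\Big).
\]
Integrate in $q$ and then against $u$. For $p<q_1<q_2$ this gives
\[
U(p,q_2)-U(p,q_1)=B-\int_{q_1}^{q_2}\frac b{q-p}(U+V)\,dq .
\]
If $i+j\ge1$, then $N=0$ at $q=q(t,z)$ and
$B=(i+j)\int_{q_1}^{q_2}M_{ij}\,\pa_qm\,dq$, which is zero for a.e.\ $p$. If
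$i=j=0$, then $B$ comes from the jump at $q=q(t,z)$:
\[
B=\int_{\Delta(p,q_2)\setminus\Delta(p,q_1)}
\frac{u(t,z)\,dt\,dz}{(t-p)^{\alpha+1}(q(t,z)-t)^\alpha}.
\]
Substituting $z=\varphi(p)+m(t-p)$, $dz=(t-p)\,dm$, we see that $B$ is the
integral of the left side of \eqref{chord} over $m(p,q_1)<m<m(p,q_2)$. So again
$B=0$ for a.e.\ $p$. This proves the first equation in \eqref{system}. The
second follows by the reflection $t\mapsto-t$.

\paragraph{The contraction.}
By \eqref{system},
\[
a\,\pa_q|U|-b\,\pa_p|V|
\le\frac{ab}{q-p}\big(|V|-|U|\big)+\frac{ab}{q-p}\big(|U|-|V|\big)=0 .
\]
Let $p_0<q_0$ be in $I$, and integrate over the triangle
$\{p>p_0,\ q<q_0,\ q-p>\ep\}$:
\[
a\int_{p_0}^{q_0-\ep}\!|U(p,q_0)|\,dp+b\int_{p_0+\ep}^{q_0}\!|V(p_0,q)|\,dq
\le\int_{p_0}^{q_0-\ep}\!\big(a|U|+b|V|\big)(p,p+\ep)\,dp .
\]
As $\varphi'$ is bounded and monotone,
$\int\omega(p,p+\ep)^{1+s}dp\le C\ep$. By \eqref{Mbound} the right side is
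$O(\ep^{2+s-2\alpha})$. If $\pa\Omega$ is $C^{1,1}$, then $\omega\le C\ep$ and
it is $O(\ep^{2(1+s-\alpha)})$. In either case it tends to zero. Since $p_0,q_0$
are arbitrary, $U=V=0$ a.e., and the induction is complete.

\paragraph{Conclusion.}
Take $(p,q)$ at which all $M_{i+1,j}$ vanish. The finite measure
$u\,(t-p)^{-\alpha-1}(q-t)^{-\alpha}dt\,dz$ on $\Delta(p,q)$ annihilates every
polynomial in $h/(t-p)$ and $h/(q-t)$. These two functions map $\Delta(p,q)$
diffeomorphically onto a bounded set. By the Weierstrass approximation theorem,
$u=0$ a.e.\ in $\Delta(p,q)$. Such caps exhaust $\Omega^*$. \hfill$\Box$

\section{Proof of Propositions \ref{prop:mult} and \ref{prop:single}}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Let $G(y,z)=e^{-|y-z|/\delta}|y-z|^{1-n}$. We first show that, for all distinct
$x,x'\in\bar X$,
\begin{equation}\label{3G}
\int_X\min(|x-y|,|y-x'|)^s\,G(x,y)G(y,x')\,dy\le C\kappa_s\,G(x,x').
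\end{equation}
Write $r=|x-y|$ and $y=x'+r'v'$. By symmetry it suffices to consider $r'\le r$.
There $L\le2r$. Moreover $r\ge(x-y)\cdot v_0$, so that
\begin{equation}\label{angle}
r+r'-L\ge r'(1-v'\cdot v_0).
\end{equation}
Hence this part of the integral, divided by $G(x,x')$, is at most
\[
2^{n-1}\int_0^R\int_{\S^{n-1}}(r')^s\,e^{-r'(1-v'\cdot v_0)/\delta}\,dv'dr'
\le C\kappa_s .
\]

Now let $x,x'\in\pa X$. In \eqref{paths}, the products of the $k$'s and of the
$\tilde k$'s differ by at most $C^m\sum_i|f(y_i)|$. The indicator function of
$\{\sum r_i<L+\delta\}$ is at most $e^{1+L/\delta}\prod e^{-r_i/\delta}$. In the
term containing $f(y_i)$, integrate the other $m-1$ points by \eqref{3G} with
$s=0$. Then integrate $y_i$, using $\rho(y_i)\le\min(|x-y_i|,|y_i-x'|)$. We
obtain
\[
|D_m|\le mC^m\kappa_0^{m-1}(M\kappa_s+M'\kappa_0)L^{1-n}.
\]
It remains to sum over $m\ge2$ with $C\kappa_0\le1/2$.
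\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
By \eqref{delay}, $\xi<\delta$ implies $\theta^2<4\delta/\rho$. Therefore
\begin{equation}\label{cap}
|\{v':\xi<\delta\}|\le C\min\big(1,(\delta/\rho(y))^\alpha\big).
\end{equation}
Fix $y$. Since $Q$ is continuous and positive, we have, uniformly in $v$,
\begin{equation}\label{caplim}
\delta^{-\alpha}|\{v':\xi<\delta\}|\longrightarrow
c_n\Big(\frac{\tau_++\tau_-}{\tau_+\tau_-}\Big)^\alpha(y,v).
\end{equation}
All the factors in \eqref{single} are continuous in $v'$, except
$e(v')=E(x',y)$, which is bounded. By density of continuous functions in
$L^1(\S^{n-1})$,
\[
\delta^{-\alpha}\iint_{\theta^2<4\delta/\rho}|e(v')-e(v)|\,dv'dv\to0 .
\]
So we may set $v'=v$ in all of them. By \eqref{cap}, the integral in $(v',v)$
divided by $\delta^\alpha$ is dominated by $C\rho^{s-\alpha}\in L^1(X)$.
Dominated convergence and $dy\,dv=dt\,d\ell$ give \eqref{limit}.

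For the rate, the region $\rho<\delta^{1/10}$ contributes $O(\delta^c)$ to both
sides. By convexity, $|\nu(x')\cdot v'|\ge\rho(y)/R$. Since
$|\nabla_{v'}r'|\le r'/|\nu(x')\cdot v'|$, the functions $x'$ and $\ln r'$ are
Lipschitz in $v'$ with constant $C/\rho$. If $\rho\ge\delta^{1/10}$ and
$\theta^2<4\delta/\rho$, setting $v'=v$ thus changes the factors in
\eqref{single} by $O(\delta^c)$ and multiplies $Q$ by $1+O(\delta^c)$. In
particular \eqref{caplim} holds there with relative error $O(\delta^c)$. The
claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pmain}

\paragraph{The absorption.}
By the local form of \eqref{TV}, $E=\tilde E$ on almost every chord with ends in
$\Sigma$. Thus $(\sigma-\tilde\sigma)1_{X\cap\HH}$ integrates to zero on almost
every line that misses the compact convex set $\bar X\cap\pa\HH$. By Helgason's
support theorem \cite{He}, applied after mollification, a compactly supported
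integrable function with this property is supported in that set. Hence
$\sigma=\tilde\sigma$ a.e.\ in $X\cap\HH$, and we may assume equality everywhere
in $X\cap\HH$.

\paragraph{The scattering coefficient at the boundary.}
Let $n\ge3$. We may assume that $s$ is not an integer. We show by induction that
$\nabla^jf=0$ on $\Sigma$ for $0\le j<s$. Suppose that the derivatives of order
less than $j$ vanish on $\Sigma$. Differentiating them tangentially, we see that
$\nabla^jf=j!\,a\,(-\nu)^{\otimes j}$ on $\Sigma$ for a continuous function $a$.
Taylor's formula at a boundary point nearest to $y$ gives
\[
f(y)=\rho(y)^j\big(a(x_0)+o(1)\big)\qquad\text{as }y\to x_0\in\Sigma .
\]
Suppose that $a(x_0)>0$. Then $k>\tilde k\ge0$ in $X\cap B(x_0,2t)\subset\HH$
for some $t\in(0,T)$. Paths of length less than $t$ issued from
$x'\in B(x_0,t)$ stay in $B(x_0,2t)$. By \eqref{paths} and \eqref{polar}, each
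$\gamma_m-\tilde\gamma_m$ has nonnegative mass on $(0,t)\times\Sigma$ for such
$x'$, and the mass is positive for $m=1$. This contradicts the equality of the
data. The case $a(x_0)<0$ is symmetric, so $a=0$.

Let $\HH'$ be an open half-space whose closure lies in $\HH$. We have shown that
\begin{equation}\label{decay}
|f|\le C\rho^s\quad\text{in }X\cap\HH'.
\end{equation}
For $n=2$ this holds with $s=0$. In all cases $s>\alpha-1=(n-3)/2$. Moreover
$s>2\alpha-2$, or else $\pa X$ is $C^{1,1}$.

\paragraph{The scattering coefficient inside.}
Let $\psi$ be continuous with compact support in $\C\cap(\HH'\times\HH')$. For
small $\delta$ and $(x,x')\in{\rm supp}\,\psi$, all paths from $x'$ to $x$ of
length less than $L+\delta$ lie in $\HH'$. To compute $D_m$ there, we may
therefore take $(\tilde\sigma,\tilde k_0)=(\sigma,k_0)$ outside $\HH'$. By
\eqref{TV}, $\langle D,\psi\rangle=0$. Proposition \ref{prop:mult} with
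\eqref{kappa} and \eqref{decay} gives
$\langle D_1,\psi\rangle=O(\delta^{\alpha+1/2})$. By Proposition
\ref{prop:single} and \eqref{G}, $P_\alpha(fg_1)=0$ on almost every chord with
ends in $\HH'$.

By Fubini's theorem, the same is true of the chords of $\Omega=X\cap\Pi$ for
almost every two-dimensional plane $\Pi$. On $\Omega$ we have
$\rho\le{\rm dist}(\cdot,\pa\Omega)$, and $\pa\Omega$ is $C^{1,1}$ if $\pa X$
is. Theorem \ref{thm:xray} gives $f=0$ a.e.\ in $\Omega\cap\HH'$. Hence $f=0$
a.e.\ in $X\cap\HH'$, and $\HH'$ was arbitrary. \hfill$\Box$

\section{Proof of Theorem \ref{thm:three}}

Here $\alpha=1$, and $P_1f$ may diverge at the ends of the chords. We regularize
it by a Mellin transform in $\delta$ and show that the boundary terms so
produced vanish. As in section \ref{sec:pmain}, $\sigma=\tilde\sigma$. Moving
$g_1$ into $k_0$, we assume $g(y,v,v)=g_2(v)$. Fix $\psi\in C_c^\infty(\C)$;
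constants may depend on $\psi$. On lines in a compact subset of $\C$, both $L$
and the cosines $|\nu\cdot v_0|$ at the ends are bounded below. On such lines
$\rho\ge c\min(\tau_+,\tau_-)$, because $\rho$ is concave. In the notation of
\eqref{single}, put
\[
\Lambda=\frac{S(x',v')W(x,v)g(y,v',v)}{S(x',v_0)W(x,v_0)g_2(v_0)},\qquad
\mathcal E=\frac{E(x',y)E(y,x)}{E(x',x)}.
\]
Since $D=0$ for small $\delta$, Proposition \ref{prop:mult} with $s=0$ gives
$D_1=O(\delta^2\ln^2\delta)$ a.e.\ on ${\rm supp}\,\psi$. Apply \eqref{single}
to $\psi$ divided by the two denominators above. This yields
\begin{equation}\label{e1}
\int_{\xi<\delta}f\,\psi\,\Lambda\,\mathcal E\,dv'dv\,dy
=O(\delta^2\ln^2\delta).
\end{equation}

\paragraph{Removing the attenuation.}
We claim that
\begin{equation}\label{e2}
\int_{\xi<\delta}|\psi|\,|\mathcal E-1|\,dv'dv\,dy
=O(\delta^{9/8}|\ln\delta|).
\end{equation}
Extend $\sigma$ by zero, let $\sigma_h$ be its mollification at scale $h<1$, and
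put $u=\sigma-\sigma_h$ and $Iu(y,v)=\int_0^{R+2}u(y+tv)\,dt$. We use the
Fourier computation behind the velocity averaging lemma. The squared modulus of
the multiplier of $I$ has integral at most $C/|\zeta|$ over $v\in\S^2$, while
$|\hat u(\zeta)|^2\le Ch|\zeta||\hat\sigma(\zeta)|^2$. Thus
$\|Iu\|^2_{L^2(\R^3\times\S^2)}\le Ch$. Along each line $Iu$ is uniformly
Lipschitz, so $u^*(\ell)=\sup_\ell|Iu|$ satisfies
$u^*(\ell)^3\le C\int_\ell|Iu|^2$. Consequently
\[
\int_\C u^*\,d\ell\le Ch^{1/3}.
\]
The integral of $u$ over any segment of $\ell\cap\bar X$ is at most $2u^*(\ell)$
in modulus.

If $\xi<\delta$, the broken path and the chord, parametrized by $[0,1]$ at
constant speed, stay within $C\delta^{1/2}$ of each other. Their lengths differ
by less than $\delta$. Treating $\sigma_h$ and $u$ separately, we find
\[
|\mathcal E-1|\le C\Big(\frac{\delta^{1/2}}h+u^*(x,x')
+1_{r\ge\delta^{1/2}}\,u^*(\ell_{y,v})
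+1_{r'\ge\delta^{1/2}}\,u^*(\ell_{y,v'})\Big).
\]
Consider the measure $1_{\xi<\delta}|\psi|\,dv'dv\,dy$. By \eqref{3G}, its image
under $(x,x')$ is at most $C\delta|\ln\delta|\,d\ell$. Where
$r'\ge\delta^{1/2}$, \eqref{angle} gives $|v'-v_0|\le C\delta^{1/4}$, so
$\ell_{y,v'}$ stays in a compact subset of $\C$. By \eqref{cap} with $v,v'$
exchanged, the image of this part of the measure under $\ell_{y,v'}$ has density
at most $C\int_{\ell\cap X}\min(1,\delta/\rho)\le C\delta|\ln\delta|$. The same
holds for $\ell_{y,v}$. The left side of \eqref{e2} is thus at most
$C\delta|\ln\delta|(\delta^{1/2}/h+h^{1/3})$, and we take $h=\delta^{3/8}$.

By \eqref{e1} and \eqref{e2}, $\int_{\xi<\delta}f\psi\Lambda$ is
$O(\delta^{9/8}|\ln\delta|)$ as $\delta\to0$. It is bounded for all $\delta$.
For $0<\lambda<1/2$, integrate it against
$\lambda(1-\lambda)\delta^{\lambda-2}d\delta$ over $(0,\infty)$. By
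\eqref{delay},
\begin{equation}\label{e3}
\int_Xf\rho^{\lambda-1}K_\lambda\,dy=O(\lambda),\qquad
K_\lambda(y)=\lambda\iint J_\lambda\,\theta^{2\lambda-2}dv'dv,\qquad
J_\lambda=\psi\Lambda Q^{1-\lambda}.
\end{equation}

\paragraph{Expansion of $K_\lambda$.}
The functions $J_\lambda$ are bounded and tend uniformly to $J_0$ as
$\lambda\to0$. We claim that, uniformly in $y$ and $\lambda$,
\begin{equation}\label{e4}
|J_\lambda(y,v',v)-J_\lambda(y,v,v)|\le C\theta .
\end{equation}
We may assume that $\theta$ is small and that one of the two terms is nonzero.
Then all lines through $y$ with direction within $\theta$ of $v$ lie in a fixed
compact subset of $\C$. On them $|\nabla_{v'}r'|\le Cr'$. So replacing $v'$ by
$v$ changes $x'$, $v_0$, $L$ and $\ln Q$ by $O(\theta)$, which proves
\eqref{e4}.

On the diagonal, $\Lambda=1$ and $Q=Q_0:=2\rho(1/\tau_++1/\tau_-)$. Also
$\lambda\int_{\S^2}\theta^{2\lambda-2}dv'=\pi4^\lambda$. Since $1/\theta$ is
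integrable, \eqref{e4} gives
\begin{equation}\label{e5}
K_\lambda=a_\psi+\lambda b_\psi+o(\lambda)\quad\text{uniformly on }X,
\end{equation}
where $a_\psi(y)=\pi\int\psi(\ell_{y,v})Q_0\,dv$ and
\[
b_\psi(y)=\pi\int\psi(\ell_{y,v})\,Q_0\ln\frac4{Q_0}\,dv
+\iint\frac{J_0(y,v',v)-J_0(y,v,v)}{\theta^2}\,dv'dv .
\]
Both functions extend continuously to $\bar X$. Indeed, let
$y\to x_0\in\pa X$ with $v,v'$ not tangent at $x_0$. Then $x$ and $x'$ converge,
and $\rho/\tau_\pm(y,v)\to(\pm\nu(x_0)\cdot v)_+$. If $r$ and $r'$ both tend to
zero, $\psi(x,x')$ eventually vanishes. Otherwise $Q$ converges. So $J_0$
converges, and dominated convergence applies by \eqref{e4}. In particular,
\begin{equation}\label{e6}
a_\psi(x_0)=2\pi\int_{\S^2}\psi(\ell_{x_0,v})\,|\nu(x_0)\cdot v|\,dv .
\end{equation}

\paragraph{The boundary term vanishes.}
The measures $\lambda\rho^{\lambda-1}dy$ on $\bar X$ converge weakly to $d\mu$.
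Hence, along a sequence $\lambda\to0$ independent of $\psi$, the measures
$\lambda f\rho^{\lambda-1}dy$ converge weakly to $f_\pa\,d\mu$ with
$f_\pa\in L^\infty(\pa X)$. By \eqref{e3} and \eqref{e5},
\begin{equation}\label{e7}
2\pi\int_\C\psi\,LP_1(f\rho^\lambda)\,d\ell
=\int_Xf\rho^{\lambda-1}a_\psi\,dy\longrightarrow
-\int_{\pa X}f_\pa\,b_\psi\,d\mu .
\end{equation}
Multiplying by $\lambda$, we get $\int f_\pa a_\psi\,d\mu=0$. By \eqref{e6} this
means $\int_\C\psi\,(f_\pa(x)+f_\pa(x'))\,d\ell=0$. Thus $f_\pa(x)=-f_\pa(x')$
for a.e.\ pair with $\nu(x)\ne\nu(x')$. Every boundary point belongs to a triple
with three distinct normals, and this is an open condition. Going around such
triples gives $f_\pa=0$ a.e. So \eqref{e7} says that
\begin{equation}\label{e8}
LP_1(f\rho^\lambda)\to0\quad\text{in }\mathcal D'(\C).
\end{equation}

\paragraph{Conclusion.}
Let $Y,Y'$ be smooth tangent vector fields on $\pa X$, acting on $x$ and $x'$
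respectively. Write $Pu(z,v)=\int u(z+tv)\,dt$. For $u\in C_c^\infty(X)$,
differentiation of \eqref{Palpha} cancels the weight:
\[
YY'(LP_1u)=\int_0^1\nabla^2u(tx+(1-t)x')(Y,Y')\,dt
=L^{-1}(\nabla_z^2Pu)(Y,Y').
\]
By density this holds in $\mathcal D'(\C)$ whenever $u/\rho\in L^1(X)$, and so
for $u=f\rho^\lambda$. Both tangent planes project onto $v_0^\perp$. Hence
\eqref{e8} gives $\nabla_z^2Pf=0$ in $\mathcal D'(\C)$. For a.e.\ $v$, the
function $Pf(\cdot,v)$ therefore agrees a.e.\ on the projection of $X$ to
$v^\perp$ with an affine function $p_v$, and $|p_v|\le\|f\|_\infty L$ there.

Let $\Pi$ be a plane meeting $X$. For all but countably many directions $v$ in
$\Pi$, no segment of $\pa X\cap\Pi$ is parallel to $v$. Then $L$ tends to zero
at both ends of the projection of $X\cap\Pi$, so $p_v$, when defined, vanishes
on that projection. By Fubini's theorem $Pf=0$ a.e., and thus $f=0$.
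\hfill$\Box$

\section{Proof of Theorem \ref{thm:stab}}\label{sec:pstab}

Let $\ep=\|A_{S,W}-\tilde A_{S,W}\|_{\eta,T}$, which we may take to be small. We
may assume $s=N+\beta$ with $N$ an integer and $0<\beta<1$. The constants
$C,c>0$ change from line to line. We use the following fact twice. If $F$ is
bounded in $C^\beta(\bar X)$ and $a=\|F\|_\infty$, then $F$ has constant sign
and $|F|\ge a/2$ on a ball in $X$ of radius $ca^{1/\beta}$. Testing against a
bump function on this ball gives, for any function $b\ge c>0$ with
$bF\in L^1(X)$,
\begin{equation}\label{bump}
\|F\|_\infty\le C\|1_X\,bF\|_{H^{-1/2}(\R^n)}^{\,c}.
\end{equation}

\paragraph{The absorption.}
By \eqref{TV}, $\|E-\tilde E\|_{L^1(\C)}\le C\ep$. Hence
$\|P(\sigma-\tilde\sigma)\|_{L^2(\C)}\le C\ep^{1/2}$, as in \cite{BJ}. The
classical bound $\|u\|_{H^{-1/2}}\le C\|Pu\|_{L^2}$ and \eqref{bump} give
$\|\sigma-\tilde\sigma\|_\infty\le C\ep^c$. Replacing $\tilde\sigma$ by $\sigma$
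multiplies the weight of each path of length less than $T$ by $1+O(\ep^c)$. So
from now on we assume $\sigma=\tilde\sigma$, with $C\ep^c$ on the right side of
\eqref{TV}.

\paragraph{The scattering coefficient at the boundary.}
We claim that
\begin{equation}\label{s1}
|f|\le C_0\rho^s+C\ep^c .
\end{equation}
By Taylor's formula along normals, it suffices to show that
$a_j=(-\pa_\nu)^jf/j!$ is $O(\ep^c)$ on $\pa X$ for $0\le j\le N$. Assume this
for the indices less than $j$. For $x'\in\pa X$ and small $t$,
\[
f=a_j(x')\rho^j+O(\ep^c+t^{j+\beta})\quad\text{in }X\cap B(x',t).
\]
We compute masses on $(0,t)\times\pa X$ by \eqref{paths} and \eqref{polar}. The
mass of $\gamma_1-\tilde\gamma_1$ is a positive linear functional of
$f|_{B(x',t)}$. Its value at $1$ is at most $Ct$. Its value at $\rho^j$ is at
least $ct^{j+1}$, as one sees from the paths with $r_0<t/3$,
$w_0\cdot\nu(x')<-1/2$ and $w_1\cdot\nu(x')>1/2$, for which $r_1\le2r_0$. The
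terms with $m\ge2$ contribute at most $Ct^2\sup_{B(x',t)}|f|$. Hence \eqref{TV}
gives, for a.e.\ $x'$,
\[
|a_j(x')|\,t^{j+1}\le C(\ep^c+t^{j+1+\beta}).
\]
Taking for $t$ a small power of $\ep$ completes the induction.

\paragraph{The weighted transform.}
Let $f_1=\max(-C_0\rho^s,\min(f,C_0\rho^s))$. It is bounded in $C^\beta$, and
$|f-f_1|\le C\ep^c$ by \eqref{s1}. In case (b) it is supported in $K$. Put
\[
\psi(x,x')=L\int_0^1\frac{(f_1g_0)(tx+(1-t)x',v_0)}{(t(1-t))^\alpha}\,dt ,
\]
which equals $L^{2\alpha}P_\alpha(f_1g_0)$ on $\C$. Then $|\psi|\le CL$. The
function $\psi$ is also uniformly H\"older continuous. Indeed, moving $(x,x')$
by $h$ changes $v_0$ by $O(h/L)$ and $f_1(tx+(1-t)x')$ by at most
$C\min(h^\beta,(t(1-t))^s)$, and $s>\alpha-1$.

For small $\delta$ we have $|\langle D,\psi\rangle|\le C\ep^c$. As $L^{2-n}$ is
integrable on $\pa X\times\pa X$, Proposition \ref{prop:mult} gives
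$|\langle D_1,\psi\rangle|\le C(\delta^{\alpha+1/2}+\ep^c)$. Replacing $f$ by
$f_1$ in \eqref{single} costs $C\ep^c$. The rate in Proposition
\ref{prop:single} then yields
\[
\int_\C L^{3\alpha}|P_\alpha(f_1g_0)|^2\,d\ell
\le C(\delta^c+\delta^{-\alpha}\ep^c).
\]
In case (b), the integrand vanishes on short chords. In case (a), we have
$\rho\le C\tau_+\tau_-$ by \eqref{factor} below, so
$|P_\alpha(f_1g_0)|\le CL^{2s-2\alpha+1}$. Moreover $L\ge c|\nu(x')\cdot v_0|$,
so the set $\{L<t\}$ has measure at most $Ct^2$. It therefore contributes at
most $Ct^{4(s-\alpha+1)}$ to $\|P_\alpha(f_1g_0)\|^2_{L^2}$. Taking for $\delta$
and $t$ suitable powers of $\ep$, we obtain in both cases
\begin{equation}\label{s2}
\|P_\alpha(f_1g_0)\|_{L^2(\C)}\le C\ep^c .
\end{equation}

\paragraph{Inversion.}
Let $\varrho$ be a smooth defining function of $X$, positive inside. In case (a),
\begin{equation}\label{factor}
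\varrho=m\,\tau_+\tau_-\quad\text{with $m$ smooth and positive on }
\bar X\times\S^{n-1}.
\end{equation}
This is clear over $X$. Near a boundary pair $(x_0,v)$ with $v$ not tangent, one
of $\tau_\pm$ is smooth and positive and the other is a defining function. If
$v$ is tangent, $t\mapsto\varrho(x_0+tv)$ has a zero of order exactly two at
$0$. The Malgrange preparation theorem then writes $\varrho(y+tv)$ locally as a
smooth positive function times $(\tau_+-t)(\tau_-+t)$, and we set $t=0$. In case
(b) we use \eqref{factor} only near $K$. If $\pa X$ is analytic we choose
$\varrho$ analytic, and then so is $m$, by the Weierstrass preparation theorem.

Let $Z=\bar X$ in case (a) and $Z=K$ in case (b). Extend $w=m^\alpha g_0$ from
$Z\times\S^{n-1}$ to a smooth positive function on $\R^n\times\S^{n-1}$, and let
$P^w$ be the X-ray transform with weight $w$. Then
$P_\alpha(f_1g_0)=P^w(1_X\varrho^{-\alpha}f_1)$, and
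$\varrho^{-\alpha}f_1\in L^1(X)$. The operator $(P^w)^*P^w$ is an elliptic
pseudodifferential operator of order $-1$ \cite{FSU}. Hence, for
$u\in L^1(\R^n)$ supported in $Z$,
\begin{equation}\label{elliptic}
\|u\|_{H^{-1/2}}\le C\big(\|P^wu\|_{L^2}+\|u\|_{H^{-n}}\big),
\end{equation}
and $P^wu=0$ implies $u\in C_c^\infty(\R^n)$. Such a $u$ is zero in each of our
cases:
\begin{itemize}
\item For $n\ge3$, X-ray transforms with positive $C^2$ weights are injective on
compactly supported $L^p$ functions, $p>2$ (\cite{Fi,MQ}; see
\cite[Section 1]{GN}).
\item For $n=2$ under \eqref{G}, Theorem \ref{thm:xray} applies to the bounded
function $g_1\varrho^{1/2}u$.
\item In the analytic case, $w$ can be taken analytic and positive near
$Z\times\S^1$, and then $P^w$ is injective on functions supported in $Z$
\cite[Theorem 2.2]{FSU}.
\end{itemize}
The usual compactness argument now removes the last term of \eqref{elliptic}. By
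\eqref{s2} and \eqref{bump} with $b=\varrho^{-\alpha}$, we get
$\|f_1\|_\infty\le C\ep^c$. Hence $\|f\|_\infty\le C\ep^c$, which proves
\eqref{stab}. \hfill$\Box$

\end{document}
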